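\documentclass[11pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{algorithmic,algorithm,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ii}{\mathrm{i}}
\floatname{algorithm}{Procedure}

\begin{document}

\title{Exact and Optimally Robust Quantum Algorithms\\ for Oracle Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the oracle identification problem (OIP), a blackbox holds one of the $M$ strings of a known set $S\subseteq\{0,1\}^N$, and we must determine which one. Ambainis et al.~\cite{AIKRY} gave a noise-tolerant algorithm that is optimal for $M\le 2^{N^d}$ ($d<1$), and Kothari~\cite{Kot14} found the optimal query complexity for every $M$. Both algorithms are allowed to fail with constant probability. Let $Q(S)$ be the bounded-error quantum query complexity of OIP on $S$. We prove the following for every individual set $S$. ($i$) The oracle can be identified \emph{with certainty} by $13Q(S)$ queries. Hence Kothari's optimal bound is attained by an exact algorithm. ($ii$) Any $T$-query algorithm with success probability $p>0$ yields an exact one with $O((T+1)/\sqrt p)$ queries. ($iii$) For noisy oracles that are correct with probability at least $1/2+\delta$, where $\delta\le1/6$, the query complexity of identification with error $\epsilon$ is $\Theta((Q(S)+\log(1/\epsilon))/\delta)$. Thus an error exponentially small in $Q(S)$ costs only a constant factor more than a constant error.
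\end{abstract}
\hspace{1cm}{\bf keywords:~}quantum query complexity, exact algorithms, noisy oracles, exact learning

\section{Introduction}

An instance of the Oracle Identification Problem (OIP) consists of a known \emph{candidate set} $S\subseteq\{0,1\}^N$ of size $M\ge2$ and an unknown \emph{oracle} $f\in S$. The goal is to output $f$ after as few quantum queries to its bits as possible. Search for a unique marked item, the Bernstein--Vazirani problem and group testing are all of this form. Ambainis, Iwama, Kawachi, Raymond and Yamashita~\cite{AIKRY} solved OIP with $O(\sqrt{N\log M/\log N})$ queries for $N\le M\le2^{N^d}$ and constant $d<1$, even when the oracle is noisy. Kothari~\cite{Kot14} later showed that the complexity of the hardest set of size $M$ is $\Theta(L(N,M))$, where
$$
L(N,M)=\sqrt{M}\quad(M\le N),\qquad
L(N,M)=\sqrt{\frac{N\log M}{1+\log(N/\log M)}}\quad(N<M\le2^N).
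$$
This settles the dependence on $N$ and $M$, but only for a constant success probability. Reducing the error to $\epsilon$ by repetition costs a factor of $\log(1/\epsilon)$. Removing it altogether costs a factor of $\log M$ by the best general conversion we know of~\cite{XXZW26}, and $\log M$ may be polynomial in $N$. For general query problems a large loss is unavoidable: the OR of $N$ bits takes $O(\sqrt N)$ queries with bounded error, but $N$ queries without error~\cite{BBCMW01}. We show that neither factor is needed for OIP.

{\bf Our Result.~}
Let $Q(S)$ and $Q_E(S)$ be the worst-case numbers of queries needed to solve OIP on $S$ with success probability $2/3$ and $1$, respectively. ($i$) For every $S$,
$$
Q_E(S)\le 13\,Q(S).
$$
In particular, $O(L(N,M))$ queries identify the oracle with certainty in the whole range of $M$, which is optimal (Theorem~\ref{thm:exact}). ($ii$) Any positive success probability can serve as the starting point. If $T$ queries give success probability at least $p$ on every $f\in S$, then $Q_E(S)=O((T+1)/\sqrt p)$ (Theorem~\ref{thm:small}). No procedure for checking an answer is assumed. ($iii$) Suppose the oracle is noisy in the sense of \cite{AIKRY}, each answer being correct with probability at least $1/2+\delta$. For every $S$, $0<\delta\le1/6$ and $0<\epsilon\le1/3$, the query complexity of OIP with error $\epsilon$ is
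$$
\Theta\!\left(\frac{Q(S)+\log(1/\epsilon)}{\delta}\right)
$$
(Theorem~\ref{thm:main}). So in the model of \cite{AIKRY}, where $\delta=1/6$, we reach error $2^{-L(N,M)}$ with $O(L(N,M))$ queries for all $M$. All hidden constants are absolute.

Our algorithms rest on two transformations. The first one uses a feature that is special to identification: the answer determines the whole input, and therefore the whole output distribution of any algorithm. From these known distributions we build a test in which the amplitude of accepting a wrong candidate cancels to exactly zero. The second one runs a $T$-query circuit on a noisy oracle with precision $\epsilon$ at an \emph{additive} cost of $O(\log(1/\epsilon))$. It reproduces whatever error the circuit already has, so result ($iii$) needs both transformations.

{\bf Previous Work.~}
OIP for a general $S$ was formulated in \cite{AIKMRY04}. Taghavi~\cite{Tag22} simplified Kothari's algorithm, and Arunachalam, Gilani and Mande~\cite{AGM26} determined the largest gaps between $Q(S)$ and its classical counterparts. These results concern bounded error.

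The work closest to ($i$) is by Ettinger, H{\o}yer and Knill~\cite{EHK04}. They made their hidden subgroup algorithm exact by inverting its matrix of output probabilities, and we take the idea of inverting this matrix from them. With $M$ possible answers, their method first lowers the error to $1/M^2$ and then performs a binary search, and each step costs a factor of $\log M$. Recently Xu, Xue, Zhang and Wu~\cite[Proposition~2.4]{XXZW26} showed that one extra query makes an identification algorithm exact if its error is at most $1/(4M^4)$. This gives $Q_E(S)=O(Q(S)\log M)$. What is new here is to use the entries of the inverse as signed amplitudes in an equality test. This works already at error $1/3$ and needs no binary search. Damping a known success probability before amplifying it is standard~\cite{BHMT02,MZ04}. Result ($ii$) also uses the minimum finding of D\"urr and H{\o}yer~\cite{DH96}, in the general form of van Apeldoorn et al.~\cite{AGGW20}.

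Noisy oracles were handled without asymptotic loss for search by H{\o}yer, Mosca and de Wolf~\cite{HMW03}, and for reading all $N$ bits by Buhrman et al.~\cite{BNRW07}. The factor $1/\delta$ was studied in \cite{IRY05,SYNW06}. The \emph{purifiers} of Belovs, Jeffery and Yolcu~\cite{Bel15,BJY24,BJ26} make any bounded-error algorithm robust. Together with majority voting they give $O(Q(S)\log(1/\epsilon)/\delta)$ queries for OIP. Thus the upper bound in ($iii$) is known for constant $\epsilon$, and our improvement is to replace the product by a sum. Sherstov~\cite{She13} proved an additive bound of this kind for robust polynomials, which motivated our second transformation.

That transformation (Theorem~\ref{thm:sim}) is assembled from known ideas. Its basic component is the Belovs--Jeffery purifier~\cite{BJ26}, a quantum walk on a half-line, which is an example of a \emph{transducer}. High-precision implementations of transducers were developed in \cite{CGWZ26,ADSZZ26,Low26}. In particular, Low~\cite{Low26} shapes the initial and final states of a clock according to analytic bounds on a transfer function. We apply that principle to a chain of purifiers. Theorem~\ref{thm:sim} may also be obtainable from his general bounds, and we give a direct proof. The lower bounds adapt the adversary method~\cite{HLS07,LMRSS11} and the polynomial method for small error~\cite{BCWZ99}.

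\section{Oracle Calls, Amplification and Robustness}

An \emph{oracle call} is an application of $U_f\ket{i}\ket{c}=\ket{i}\ket{c\oplus f(i)}$, where $1\le i\le N$ and $c\in\{0,1\}$. Unitaries that do not depend on $f$ are free, and we count calls in the worst case, never in expectation. Measurements can be postponed, so an algorithm is a unitary circuit $A^f$ applied to $\ket0$ and followed by one measurement. Since $U_f^{-1}=U_f$, the inverse circuit has the same cost. We may assume that the output always belongs to $S$.

\begin{lemma}[\cite{Kot14}]\label{lem:kot}
The maximum of $Q(S)$ over all $S\subseteq\{0,1\}^N$ with $|S|=M$ is $\Theta(L(N,M))$.
\end{lemma}

\begin{lemma}[\cite{BHMT02}]\label{lem:aa}
Let $B$ be a unitary circuit, and call some basis states good. Suppose that measuring $B\ket0$ gives a good state with probability $q=\sin^2\theta$. The following can be done with $B$, $B^{-1}$, and a proportional number of reflections about $\ket0$ and tests of goodness.
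\begin{itemize}
\item[(a)] A circuit with $2k+1$ applications of $B^{\pm1}$, whose last operation is $B$, gives a good state with probability $\sin^2((2k+1)\theta)$.
\item[(b)] Without knowing $q>0$, one can sample the outcome of $B$ conditioned on being good, with an expected $O(1/\sqrt q)$ applications. If $q=0$, this procedure never returns.
\item[(c)] If $|q-1/2|\ge\delta$, a unitary circuit with $O(1/\delta)$ applications decides whether $q>1/2$, and is correct with probability at least $8/\pi^2$.
\end{itemize}
\end{lemma}

A \emph{$\delta$-noisy oracle} for $f$ is any unitary $\tilde U_f$ such that, for all $i$,
$$
\tilde U_f\ket i\ket0=\ket i\ket{\eta_i},\qquad
\ket{\eta_i}=\sqrt{p_i}\,\ket{\phi_i}\ket{f(i)}+\sqrt{1-p_i}\,\ket{\phi'_i}\ket{\neg f(i)},
$$
where $p_i\ge1/2+\delta$. The numbers $p_i$ and the unit vectors $\ket{\phi_i},\ket{\phi'_i}$ are unknown. We call the register holding $\ket{\eta_i}$ the \emph{noise register} and its last qubit the \emph{answer bit}. A \emph{noisy call} applies $\tilde U_f$ or its inverse, as in the robust search~\cite{HMW03} used by \cite{AIKRY}. Let $\tilde Q_{\delta,\epsilon}(S)$ be the least number of noisy calls with which one algorithm outputs $f$ with probability at least $1-\epsilon$, for every $f\in S$ and every $\delta$-noisy oracle for $f$.

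For upper bounds it is enough to treat $\delta=1/6$. Indeed, let $\Pi$ project onto the zero state of the noise register. Then
$$
\tilde U_f(2\Pi-I)\tilde U_f^{-1}=\sum_i\ket i\bra i\otimes(2\ket{\eta_i}\bra{\eta_i}-I),
$$
so Lemma~\ref{lem:aa}(c) can be applied to the answer bit for all $i$ in superposition. As $8/\pi^2>2/3$, this builds a $1/6$-noisy oracle from $O(1/\delta)$ calls to a $\delta$-noisy one.

\section{Algorithms for Noiseless Oracles}

\subsection{Overview of the Algorithm}

Fix an algorithm $A$ that solves OIP on $S$ with $T=Q(S)$ calls and success probability at least $2/3$. Define the $M\times M$ matrix $P$ by
$$
P_{gf}=\Pr[A\mbox{ outputs }g\mbox{ when the oracle is }f]\qquad(f,g\in S).
$$
Its columns sum to one and its diagonal entries are at least $2/3$. It depends only on $A$ and $S$, so we know it without making any call.

Amplitude amplification reaches certainty if two conditions hold. We must be able to mark outcomes so that a marked outcome is never wrong, and we must know the probability of a marked outcome. The obvious way to mark a candidate $h$ is to search for a position where $h$ and $f$ differ. But that search can miss such a position, and it can cost much more than $Q(S)$. Our procedure Verify instead runs $A$ forward and backward, with a rotation determined by $P^{-1}$ in between. The procedure Guess then takes care of the second condition.

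\subsection{Procedure Verify($h$) for Rejecting Wrong Candidates}

We first bound the entries of $P^{-1}$. Its operator norm can grow with $M$, but we will not need that norm.

\begin{lemma}\label{lem:inv}
$P$ is invertible, and every entry of $P^{-1}$ lies in $[-2,2]$.
\end{lemma}
\begin{proof}
Let $y\neq0$ be a real row vector and put $y^*=\max_g|y_g|$. If $(yP)_f=0$ for some $f$, then $|y_f|P_{ff}\le\sum_{g\ne f}|y_g|P_{gf}\le y^*(1-P_{ff})$, and hence
\begin{equation}\label{eq:half}
|y_f|\le y^*/2 .
\end{equation}
This cannot hold for all $f$. So $yP\ne0$, and $P$ is invertible.

Now let $y$ be row $h$ of $P^{-1}$. Then (\ref{eq:half}) holds for every $f\neq h$, which forces $|y_h|=y^*$. Therefore
$$
1=|(yP)_h|\ \ge\ y^*P_{hh}-\frac{y^*}{2}(1-P_{hh})\ \ge\ \frac{y^*}{2},
$$
that is, $y^*\le2$.
\end{proof}

By the lemma, $\xi_{hg}=(P^{-1})_{hg}/2$ lies in $[-1,1]$ and can be used as an amplitude. Procedure~\ref{p:verify} does so, and performs no measurement.

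\begin{algorithm}[h]
\caption{Verify($h$)}\label{p:verify}
\begin{algorithmic}[1]
\STATE apply $A^f$ to a fresh register $\mathsf X$
\STATE if the output part of $\mathsf X$ is $g$, rotate a fresh qubit $\mathsf Y$ to $\xi_{hg}\ket0+\sqrt{1-\xi_{hg}^2}\,\ket1$
\STATE apply $(A^f)^{-1}$ to $\mathsf X$
\STATE the procedure \emph{accepts} if $\mathsf X$ and $\mathsf Y$ are both zero
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:verify}
Verify($h$) makes $2T$ calls. For $f,h\in S$, it accepts with probability $1/4$ if $h=f$, and with probability $0$ otherwise.
\end{lemma}
\begin{proof}
Let $\Pi_g$ project onto the states of $\mathsf X$ whose output part is $g$. The amplitude of the single accepting basis state is
$$
\sum_g \xi_{hg}\,\bra0(A^f)^{-1}\Pi_gA^f\ket0=\frac12\sum_g(P^{-1})_{hg}P_{gf}.
$$
This is $1/2$ if $h=f$ and $0$ otherwise.
\end{proof}

\subsection{Procedure Guess for Equalizing the Success Probability}

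If we take $h$ from $A$ and verify it, the acceptance probability is $P_{ff}/4$, which still depends on the unknown $f$. However, every accepted branch has $h=f$. We can therefore cancel this dependence by using $P_{hh}$, as in Procedure~\ref{p:guess}. Its line~3 is well defined because $4\sin^2(\pi/10)<0.4<P_{hh}$.

\begin{algorithm}[h]
\caption{Guess}\label{p:guess}
\begin{algorithmic}[1]
\STATE apply $A^f$ to a fresh register, and let $h$ be its (unmeasured) output part
\STATE apply Verify($h$), controlled by $h$
\STATE controlled by $h$, rotate a fresh qubit $\mathsf C$ so that it is $1$ with probability $4\sin^2(\pi/10)/P_{hh}$
\STATE a basis state is \emph{good} if Verify accepts and $\mathsf C=1$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:guess}
Guess makes $3T$ calls. For every $f\in S$, its outcome is good with probability exactly $\sin^2(\pi/10)$, and every good outcome of nonzero amplitude has $h=f$.
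\end{lemma}
\begin{proof}
Only the rotation inside Verify depends on $h$, so line~2 takes $2T$ calls even when $h$ is in superposition. By Lemma~\ref{lem:verify}, the branches with $h\ne f$ have no good component. The branch $h=f$ contributes $P_{ff}\cdot\frac14\cdot4\sin^2(\pi/10)/P_{ff}=\sin^2(\pi/10)$.
\end{proof}

\subsection{Analysis of the Whole Algorithm}

\begin{theorem}\label{thm:exact}
For every candidate set $S$ we have $Q(S)\le Q_E(S)\le13\,Q(S)$. In particular, the $M\times N$ OIP can be solved with certainty by $O(L(N,M))$ calls for all $2\le M\le2^N$, and this is optimal.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:aa}(a) to $B=\mbox{Guess}$ with $\theta=\pi/10$ and $k=2$. The reflections need no call. The final state is good with probability $\sin^2(\pi/2)=1$. Amplification only rescales the good and the bad component of $B\ket0$, so by Lemma~\ref{lem:guess} measuring $h$ gives $f$ with certainty.

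There are five applications of $B^{\pm1}$. In the last one, lines 2 and 3 use $h$ only as a control, so dropping them does not change the distribution of $h$. The total is $4\cdot3T+T=13T$ calls. The second claim follows from Lemma~\ref{lem:kot}.
\end{proof}

{\bf Remark~1~} The constant $13$ cannot be replaced by one smaller than $2$. For $S=\{0,1\}^N$ we have $Q(S)\le N/2+O(\sqrt N)$~\cite{vD98}, while $Q_E(S)=N$ because identifying $f$ determines its OR~\cite{BBCMW01}.

{\bf Remark~2~} Since the theorem holds for each $S$, it also applies to sets that are much easier than the worst case. Belovs~\cite{Bel15b} gave bounded-error algorithms with $O(\sqrt k)$ queries for group testing with at most $k$ defective items, and with $O(\sqrt n)$ queries for search with wildcards on $n$ bits. Both problems are OIPs, so both bounds are attained by exact algorithms. Moreover, the proof uses nothing about $U_f$ except that it can be inverted. It is therefore valid for identifying a member of any finite family of unitaries, given calls to the unitary and to its inverse.

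\subsection{OIP from a Small Success Probability}

When the success probability is at most $1/2$, the matrix $P$ may be singular. In this case we first compare candidates with each other.

\begin{theorem}\label{thm:small}
Suppose that an algorithm $A$ with $T$ calls outputs $f$ with probability at least $p>0$ for every $f\in S$. Then $Q_E(S)=O((T+1)/\sqrt p)$.
\end{theorem}
\begin{proof}
For distinct $g,h\in S$, write $g\prec h$ if $g$ agrees with $f$ at the first position where $g$ and $h$ differ. This is the lexicographic order of the strings $g\oplus f$, so it is a total order whose minimum is $f$. A comparison takes one call, and one more to uncompute it.

We now use minimum finding~\cite{DH96,AGGW20}. Draw $h$ by running $A$. Then repeatedly replace $h$ by an output $g$ of $A$ conditioned on $g\prec h$, using Lemma~\ref{lem:aa}(b). Once $h=f$, it never changes.

List $S$ as $f=h_1\prec h_2\prec\cdots\prec h_M$, and let $s_j$ be the probability that $A$ outputs one of $h_1,\ldots,h_j$. Thus $s_1\ge p$. When the process first enters $\{h_1,\ldots,h_j\}$, it has the output distribution of $A$ conditioned on this set. So it visits $h_j$ with probability $(s_j-s_{j-1})/s_j$. Leaving $h_j$ takes an expected $O((T+1)/\sqrt{s_{j-1}})$ calls. Since
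$$
\sum_{j\ge2}\frac{s_j-s_{j-1}}{s_j\sqrt{s_{j-1}}}\le\sum_{j\ge2}\left(\frac2{\sqrt{s_{j-1}}}-\frac2{\sqrt{s_j}}\right)\le\frac2{\sqrt p},
$$
the expected number of calls until $h=f$ is $O((T+1)/\sqrt p)$. Stop after three times this bound and output $h$. By Markov's inequality this succeeds with probability at least $2/3$, and Theorem~\ref{thm:exact} finishes the proof.
\end{proof}

The dependence on $p$ is optimal. For the $N$ strings of weight one, a random guess has $T=0$ and $p=1/N$, while $Q(S)=\Omega(\sqrt N)$.

\section{Algorithms for Noisy Oracles}

\subsection{Overview of the Algorithm}

We want to run the exact algorithm on a noisy oracle. If each of its $T$ calls is cleaned separately, every call pays for the full precision. Instead we let the calls share one time budget. Picture a path with one vertex for each call, and a half-line attached to each of these vertices. A quantum walk moves along the path. At each vertex, part of the amplitude enters the half-line, which is the purifier of \cite{BJ26}, and comes back after various delays. When the amplitudes for all delays are added up in a suitable sense, they give exactly the noiseless phase $\pm1$.

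To make different delays interfere, we extend the path in both directions and start in a superposition of positions. The amplitudes of this superposition are tails of a binomial distribution. They implement Euler's method of summing a series, which in our case converges exponentially fast after $O(T)$ terms.

\subsection{Procedure Step for Advancing the Walk}

Let $\delta=1/6$. After conjugating the qubit $c$ by Hadamard gates, a circuit with $T\ge1$ calls has the form
$$
A^f=V_TO_fV_{T-1}\cdots V_1O_fV_0,\qquad O_f\ket x=(-1)^{c\,f(i)}\ket x .
$$
Here $x$ ranges over basis states and consists of the index $i$, the bit $c$ and the workspace. We may assume $V_0=I$, since $V_0$ can be applied beforehand. Put $V_j=I$ for all $j\notin\{1,\ldots,T\}$.

Let $Z$ negate the basis states in which both $c$ and the answer bit are $1$, and let $R=\tilde U_f^{-1}Z\tilde U_f$. Then $R^2=I$. Applying $R$ takes two noisy calls, and $R$ can be controlled by controlling $Z$. Set $a_x=1$ if $c=0$ and $a_x=(-1)^{f(i)}(2p_i-1)$ if $c=1$. Then
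\begin{equation}\label{eq:sign}
1/3\le|a_x|\le1,\qquad O_f\ket x=\mathrm{sgn}(a_x)\ket x .
\end{equation}
Write $\ket{x,0}$ for $\ket x$ with a zero noise register. The definition of $\tilde U_f$ gives $\Pi R\ket{x,0}=a_x\ket{x,0}$. With the unnormalized vector $\ket{\bar x}=(I-\Pi)R\ket{x,0}$, and using $R^2=I$, we get
\begin{equation}\label{eq:R}
R\ket{x,0}=a_x\ket{x,0}+\ket{\bar x},\qquad R\ket{\bar x}=(1-a_x^2)\ket{x,0}-a_x\ket{\bar x}.
\end{equation}

We add two integer counters: the \emph{stage} $j$, which is the position on the path, and the \emph{depth} $m$. Each line of Procedure~\ref{p:step} is a unitary operation. Their product $W$ takes four noisy calls. We write $\ket{j;\psi}$ for the state with stage $j$, depth $0$, the vector $\ket\psi$ in the register of $A$, and a zero noise register.

\begin{algorithm}[h]
\caption{Step (the unitary $W$)}\label{p:step}
\begin{algorithmic}[1]
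\STATE if $1\le j\le T$, apply $R$
\STATE if the noise register is nonzero, $m\leftarrow m+1$
\STATE if $m\ne0$, apply $-R$
\STATE if $m=0$, apply $V_j$ and then $j\leftarrow j+1$
\STATE if the noise register is nonzero, $m\leftarrow m-1$
\end{algorithmic}
\end{algorithm}

\subsection{Justification of the Algorithm}

We keep track of delays by formal power series in $z$. For real $a$, let $F_a(z)$ be the series defined by
\begin{equation}\label{eq:F}
F_a=a+zF_a-azF_a^2 .
\end{equation}
This equation determines the coefficients one after another. Define
$$
G(z)=\sum_xzF_{a_x}(z)\ket x\bra x,\qquad
H(z)=V_TG(z)\cdots V_1G(z)=\sum_{t\ge0}H_tz^t ,
$$
and let $H_t=0$ for $t<0$. The first of the next two lemmas says that $H_t$ is the amplitude for crossing the $T$ stages in $t$ steps. The second says that a weighted sum of these amplitudes is close to $A^f$. Both are proved in Appendix~A.

\begin{lemma}\label{lem:walk}
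For all integers $D,s,r\ge0$ and all vectors $\psi,\psi'$,
$$
\bra{T+1+r;\psi'}\,W^D\,\ket{1-s;\psi}=\bra{\psi'}H_{D-s-r}\ket\psi .
$$
\end{lemma}

\begin{lemma}\label{lem:euler}
Let $n\ge1$ and $D=6n$. Let $\omega_t$ be the probability of at least $t$ heads in $D$ fair coin tosses. Then for every integer $0\le r<n$,
$$
\Big\|\sum_{t\ge0}\omega_{t+r}H_t-A^f\Big\|\le e^{3(T+1)-n/7}.
$$
\end{lemma}

\begin{theorem}\label{thm:sim}
Let $A^f$ be a unitary circuit with $T$ calls, and let $0<\delta\le1/6$ and $0<\epsilon\le1/3$. There is a circuit $C$ with $O((T+\log(1/\epsilon))/\delta)$ noisy calls such that
$$
\big\|\,C\ket\psi\ket0-(A^f\ket\psi)\ket0\,\big\|\le\epsilon
$$
for every $f$, every $\delta$-noisy oracle for $f$, and every unit vector $\psi$.
\end{theorem}
\begin{proof}
The case $T=0$ is trivial, and by Section~2 we may assume $\delta=1/6$. Put $\eta=\epsilon^2/10$, $n=7\lceil3(T+1)+\ln(1/\eta)\rceil$ and $D=6n$. Define two states of the stage counter by
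$$
\ket\alpha=\frac1{\sqrt{4n}}\sum_{s=0}^{D}\omega_{D-s}\ket{1-s}+\alpha'\ket{-D},\qquad
\ket\beta=\frac1{\sqrt n}\sum_{r=0}^{n-1}\ket{T+1+r},
$$
where $\alpha'\ge0$ makes $\ket\alpha$ a unit vector. Such an $\alpha'$ exists because $\sum_{t=0}^D\omega_t^2\le\sum_{t=0}^D\omega_t=1+3n\le4n$.

Let $B$ be the circuit that prepares $\ket\alpha$, applies $W^D$, and then undoes a preparation of $\ket\beta$. Let $\Pi_0$ project onto the states in which both counters and the noise register are zero. Regard $Y=\Pi_0B\Pi_0$ as an operator on the register of $A$. During the $D$ steps both counters stay in $[-D,D+1]$, which also contains the support of $\ket\beta$. So we can store them modulo $4D$ without changing $Y$, and $B$ is a finite circuit. By Lemma~\ref{lem:walk}, the term with $\alpha'$ contributes nothing, and
$$
2Y=\frac1n\sum_{r=0}^{n-1}\sum_{s=0}^{D}\omega_{D-s}H_{D-s-r}=\frac1n\sum_{r=0}^{n-1}\sum_{t\ge0}\omega_{t+r}H_t .
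$$
Lemma~\ref{lem:euler} now gives $\|2Y-A^f\|\le\eta$.

We remove the factor $2$ by one round of oblivious amplitude amplification~\cite{BCCKS15}. Let
$$
C=-B(2\Pi_0-I)B^{-1}(2\Pi_0-I)B .
$$
Multiplying out gives $\Pi_0C\Pi_0=3Y-4YY^\dagger Y$. Since $A^f$ is unitary,
$$
\|\Pi_0C\Pi_0-A^f\|\le\tfrac32\eta+\tfrac12\big((1+\eta)^3-1\big)\le5\eta .
$$
The inner product of the two unit vectors in the statement thus has real part at least $1-5\eta$. Their squared distance is at most $10\eta=\epsilon^2$. The circuit $C$ makes $3\cdot4D=O(T+\log(1/\epsilon))$ noisy calls.
\end{proof}

Combining the two transformations gives our main theorem on noisy oracles.

\begin{theorem}\label{thm:main}
For every candidate set $S$ with $|S|\ge2$, every $0<\delta\le1/6$ and every $0<\epsilon\le1/3$,
$$
\tilde Q_{\delta,\epsilon}(S)=\Theta\!\left(\frac{Q(S)+\log(1/\epsilon)}\delta\right).
$$
In particular, the worst-case complexity of the noisy $M\times N$ OIP is $\Theta((L(N,M)+\log(1/\epsilon))/\delta)$ for all $2\le M\le2^N$.
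\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:sim} to the exact algorithm of Theorem~\ref{thm:exact}, which makes at most $13Q(S)$ calls. The ideal final state has no component with a wrong output. In the actual final state that component has norm at most $\epsilon$, so the error probability is at most $\epsilon^2\le\epsilon$.

In Appendix~B we prove the two lower bounds $\Omega(Q(S)/\delta)$ and $\ln(1/(32\epsilon))/(6\delta)$. Since $Q(S)\ge1$, together they match the upper bound. The last claim follows from Lemma~\ref{lem:kot}.
\end{proof}

\section{Concluding Remarks}

For every candidate set, the single number $Q(S)$ determines both the exact and the noisy query complexity of OIP up to constant factors. Two limitations should be kept in mind. We count only queries: the rotations in Verify come from inverting an $M\times M$ matrix, and exactness assumes arbitrary rotation angles, as usual in the query model. Also, the noise is unitary as in \cite{AIKRY}. Oracles that fail irreversibly can destroy the speedup even for search~\cite{RS08}.

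It remains open to find the best constant in Theorem~\ref{thm:exact}, which lies between $2$ and $13$. Another question is for which structured sets, such as the one for group testing, Verify can be implemented with few gates.

\begin{appendix}
\section{Proofs of Lemmas~\ref{lem:walk} and~\ref{lem:euler}}

{\bf Proof of Lemma~\ref{lem:walk}.}
Fix a stage $1\le j\le T$ and a basis state $x$. Write $a=a_x$, $b^2=1-a^2$ and $F=F_a$. For $m\ge0$ let
$$
u_m=\ket j\ket m\ket{x,0},\qquad v_m=\ket j\ket m\ket{\bar x},\qquad u^+=\ket{j+1;V_jx}.
$$
By (\ref{eq:R}), line~1 of Step maps
$$
u_m\mapsto au_m+v_m,\qquad v_m\mapsto b^2u_m-av_m .
$$
The noise register is zero in $u_m$ and orthogonal to zero in $v_m$. Hence lines 2 to 5 together map
$$
u_0\mapsto u^+,\qquad u_m\mapsto-au_m-v_{m-1}\ \ (m\ge1),\qquad v_m\mapsto-b^2u_{m+1}+av_m\ \ (m\ge0).
$$
Define the formal series $\tau=1/(1+azF)$, $\sigma=zF\tau$ and $\rho=-zb^2\tau^2$. Equation (\ref{eq:F}) says that $F=(a+zF)\tau$. It follows that
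\begin{align}
&1-a\sigma=\tau, && a+b^2\sigma=(a+zF)\tau=F,\label{eq:id1}\\
&-z(a\rho F+b^2\tau)=\rho, && z(a\tau-\rho F)=z\tau(a+b^2\sigma)=\sigma.\label{eq:id2}
\end{align}
Let $\chi=\sum_{m\ge0}\rho^m(u_m+\sigma v_m)$. This is a well-defined formal series because $z$ divides $\rho$. By (\ref{eq:id1}), line~1 maps $\chi$ to $\sum_m\rho^m(Fu_m+\tau v_m)$. Therefore
$$
W\chi=Fu^+-\sum_{m\ge1}\rho^{m-1}(a\rho F+b^2\tau)\,u_m+\sum_{m\ge0}\rho^m(a\tau-\rho F)\,v_m .
$$
Multiplying by $z$ and using (\ref{eq:id2}), we obtain
\begin{equation}\label{eq:chi}
(I-zW)\chi=u_0-zFu^+ .
\end{equation}

Let $\Lambda$ project onto the stages larger than $T$, and put $E=\Lambda\sum_{t\ge0}z^tW^t$. Then $E(I-zW)\chi=\Lambda\chi=0$, so (\ref{eq:chi}) gives $Eu_0=zF\,Eu^+$. By linearity,
$$
E\ket{j;\psi}=E\ket{j+1;V_jG(z)\psi}\qquad(1\le j\le T).
$$
For all other $j$ we simply have $W\ket{j;\psi}=\ket{j+1;\psi}$. Consequently
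$$
E\ket{1-s;\psi}=z^sE\ket{1;\psi}=z^sE\ket{T+1;H(z)\psi}=\sum_{r\ge0}z^{s+r}\ket{T+1+r;H(z)\psi}.
$$
Comparing the coefficients of $z^D$ proves the lemma.\qed

\medskip
{\bf Proof of Lemma~\ref{lem:euler}.}
Substitute $z=w/(2-w)=\sum_{k\ge1}(w/2)^k$, and let $K(w)=\sum_dK_dw^d$ be the series obtained from $z^rH(z)$. The coefficient of $w^d$ in $z^t$ is the probability that exactly $d$ fair coin tosses are needed to see $t$ heads. Summing over $d\le D$ gives $\omega_t$. Hence
\begin{equation}\label{eq:partial}
\sum_{d=0}^DK_d=\sum_{t\ge0}\omega_{t+r}H_t .
\end{equation}
We show that $K$ converges on a disc of radius larger than $\kappa=21/20$ and that $K(1)=A^f$.

Fix $a$ with $1/3\le|a|\le1$ and put $b=\sqrt{1-a^2}$. Let $\Phi(w)$ be the series obtained from $zF_a(z)$. Equation (\ref{eq:F}) becomes $a(2-w)\Phi^2+2(1-w)\Phi=aw$. Completing the square,
$$
\big(a(2-w)\Phi+1-w\big)^2=1-2b^2w+b^2w^2=(1-\lambda w)(1-\bar\lambda w),
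$$
where $\lambda=b(b+\ii a)$ has modulus $b$. Since $\Phi(0)=0$, the series being squared has constant term $1$. Thus, with principal square roots,
$$
\Phi(w)=\frac{\sqrt{1-\lambda w}\,\sqrt{1-\bar\lambda w}-(1-w)}{a(2-w)} .
$$
We have $b\kappa\le\frac{\sqrt8}{3}\cdot\frac{21}{20}<1$, so $\Phi$ is analytic on a neighborhood of the disc $|w|\le\kappa$. Moreover $\Phi(1)=|1-\lambda|/a=|a|/a=\mathrm{sgn}(a)$. By (\ref{eq:sign}), the series obtained from $G$ takes the value $O_f$ at $w=1$. Since $z=1$ there, $K(1)=A^f$.

On the circle $|w|=\kappa$ we have
$$
|\Phi(w)|\le\frac{3\,(2+1+\kappa)}{2-\kappa}<13,\qquad |z|\le\frac{21}{19}<\kappa^3 ,
$$
and so $\|K(w)\|\le13^T\kappa^{3n}$. Cauchy's estimate gives $\|K_d\|\le13^T\kappa^{3n-d}$. The distance between (\ref{eq:partial}) and $K(1)$ is therefore at most
$$
\sum_{d>6n}13^T\kappa^{3n-d}=20\cdot13^T\kappa^{-3n}\le e^{3(T+1)-n/7},
$$
where we used $20<e^3$ and $\kappa^3>e^{1/7}$.\qed

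\section{Matching Lower Bounds for Noisy OIP}

Throughout this appendix $|S|\ge2$, $0<\delta\le1/6$ and $0<\epsilon\le1/3$. Both bounds hold even if controlled noisy calls are allowed. Let $\mathrm{Rot}(\theta)$ be the real rotation of one qubit that maps $\ket0$ to $\cos\theta\ket0+\sin\theta\ket1$. Let $\gamma=\frac12\arcsin(2\delta)\le\pi\delta/2$. We use the tightness of the general adversary bound, applied to the identity function on $S$.

\begin{lemma}[\cite{LMRSS11}]\label{lem:adv}
There is a real symmetric matrix $\Gamma$ indexed by $S$, with zero diagonal, such that $\|\Gamma\|=\Omega(Q(S))$ and $\|\Gamma_i\|\le1$ for all $i$. Here $\Gamma_i$ is obtained from $\Gamma$ by setting to zero the entries $(f,g)$ with $f(i)=g(i)$.
\end{lemma}

\begin{lemma}
$\tilde Q_{\delta,\epsilon}(S)=\Omega(Q(S)/\delta)$.
\end{lemma}
\begin{proof}
Use the $\delta$-noisy oracles $\tilde U_f=\sum_i\ket i\bra i\otimes\mathrm{Rot}(\pi/4-\gamma+2\gamma f(i))$. After a constant number of repetitions and a vote, we may assume that the error is at most $1/16$. Let $v$ be a real unit eigenvector of $\Gamma$ whose eigenvalue has modulus $\|\Gamma\|$. Let $\psi_f$ be the current state on oracle $\tilde U_f$, and consider
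$$
\Psi=\sum_{f,g}\Gamma_{fg}\,v_fv_g\,\langle\psi_f|\psi_g\rangle .
$$
Initially $|\Psi|=\|\Gamma\|$, and unitaries independent of $f$ do not change $\Psi$.

All the rotations have a common eigenbasis. In that basis, up to a unitary independent of $f$, a call multiplies each basis state $x$ by $e^{2\ii\gamma sf(i)}$. The index $i$ and the sign $s\in\{-1,0,1\}$ are determined by $x$. So the call changes $\Psi$ by $\sum_xy_x^\dagger\Gamma^{(x)}y_x$, where
$$
y_x(f)=v_f\langle x|\psi_f\rangle,\qquad \Gamma^{(x)}_{fg}=\Gamma_{fg}\big(e^{2\ii\gamma s(g(i)-f(i))}-1\big).
$$
If we split $S$ according to bit $i$, then $\Gamma_i$ consists of two off-diagonal blocks. The matrix $\Gamma^{(x)}$ arises by multiplying these blocks by conjugate numbers of modulus at most $2\gamma$. Hence $\|\Gamma^{(x)}\|\le2\gamma$. As $\sum_x\|y_x\|^2=1$, one call changes $\Psi$ by at most $2\gamma$.

At the end, let $e_f$ be the component of $\psi_f$ with a wrong output, so that $\|e_f\|\le1/4$. For $f\ne g$ the correct components are orthogonal, which gives
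$$
\langle\psi_f|\psi_g\rangle=\langle e_f|\psi_g\rangle+\langle\psi_f-e_f|e_g\rangle .
$$
For any vectors $\mu_f,\nu_g$ we have $|\sum_{f,g}\Gamma_{fg}v_fv_g\langle\mu_f|\nu_g\rangle|\le\|\Gamma\otimes I\|\max_f\|\mu_f\|\max_g\|\nu_g\|$. Applying this to both terms gives $|\Psi|\le\|\Gamma\|/2$. The number of calls is therefore at least $\|\Gamma\|/(4\gamma)$, which is $\Omega(Q(S)/\delta)$ by Lemma~\ref{lem:adv}.
\end{proof}

\begin{lemma}
$\tilde Q_{\delta,\epsilon}(S)\ge\ln(1/(32\epsilon))/(6\delta)$.
\end{lemma}
\begin{proof}
Fix distinct $f,g\in S$ and an algorithm with $q$ noisy calls. For real $\theta$, consider the following oracle. Where $f(i)=g(i)$, it returns this bit without noise. Elsewhere it applies $\mathrm{Rot}(\pi/4+(2g(i)-1)\theta)$, and so returns $g(i)$ with probability $(1+\sin2\theta)/2$. This is a $\delta$-noisy oracle for $g$ if $\sin2\theta\ge2\delta$, and for $f$ if $\sin2\theta\le-2\delta$.

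The probability $p(\theta)$ of the output $g$ is a trigonometric polynomial of degree at most $2q$ with values in $[0,1]$. So $u=p(1-p)$ is nonnegative, and $u(\theta)\le\epsilon$ whenever $|\sin2\theta|\ge2\delta$. By continuity, $u(\theta_0)=1/4$ for some $|\theta_0|<\gamma$.

Average the eight functions $u(\pm\theta+k\pi/2)$ with $0\le k\le3$. The average is even, has period $\pi/2$, and has degree at most $4q$. It is therefore a polynomial of degree at most $q$ in $\cos4\theta$. Equivalently, it is a polynomial $\bar u$ of degree at most $q$ in
$$
y=\frac{1+4\delta^2-2\sin^22\theta}{1-4\delta^2}.
$$
The range $|\sin2\theta|\ge2\delta$ corresponds to $y\in[-1,1]$, so $|\bar u|\le\epsilon$ on $[-1,1]$. The angle $\theta_0$ gives a point $1<y_0\le(1+4\delta^2)/(1-4\delta^2)$ with $\bar u(y_0)\ge1/32$. By the extremal property of Chebyshev polynomials, a polynomial of degree at most $q$ bounded by $1$ on $[-1,1]$ is at most $(y+\sqrt{y^2-1})^q$ at any $y\ge1$. Hence
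$$
\frac1{32}\le\epsilon\left(\frac{1+2\delta}{1-2\delta}\right)^q\le\epsilon\,e^{6\delta q},
$$
where the last step uses $\delta\le1/6$.
\end{proof}
\end{appendix}

\begin{thebibliography}{99}
\bibitem{AIKMRY04} A.~Ambainis, K.~Iwama, A.~Kawachi, H.~Masuda, R.~H.~Putra and S.~Yamashita. Quantum identification of Boolean oracles. STACS 2004.
\bibitem{AIKRY} A.~Ambainis, K.~Iwama, A.~Kawachi, R.~Raymond and S.~Yamashita. Robust quantum algorithms for oracle identification. arXiv:quant-ph/0411204.
\bibitem{ADSZZ26} D.~An, D.~Dong, C.~Shao, Y.~Zhang and C.~Zhao. Transducer-based linear combination of unitaries: theory and applications. arXiv:2609.40073.
\bibitem{AGGW20} J.~van Apeldoorn, A.~Gily\'en, S.~Gribling and R.~de Wolf. Quantum SDP-solvers: better upper and lower bounds. \emph{Quantum} 4, 2020.
\bibitem{AGM26} S.~Arunachalam, A.~S.~Gilani and N.~S.~Mande. Optimal quantum-classical separations for exact learning. arXiv:2609.38073.
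\bibitem{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de Wolf. Quantum lower bounds by polynomials. \emph{J.~ACM} 48, 2001.
\bibitem{Bel15} A.~Belovs. Variations on quantum adversary. arXiv:1504.06943.
\bibitem{Bel15b} A.~Belovs. Quantum algorithms for learning symmetric juntas via the adversary bound. \emph{Computational Complexity} 24, 2015.
\bibitem{BJ26} A.~Belovs and S.~Jeffery. Space-efficient quantum error reduction without log factors. \emph{Quantum}, 2026. arXiv:2502.09249.
\bibitem{BJY24} A.~Belovs, S.~Jeffery and D.~Yolcu. Taming quantum time complexity. \emph{Quantum} 8, 2024.
\bibitem{BCCKS15} D.~W.~Berry, A.~M.~Childs, R.~Cleve, R.~Kothari and R.~D.~Somma. Simulating Hamiltonian dynamics with a truncated Taylor series. \emph{Phys. Rev. Lett.} 114, 2015.
\bibitem{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics} 305, 2002.
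\bibitem{BCWZ99} H.~Buhrman, R.~Cleve, R.~de Wolf and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS 1999.
\bibitem{BNRW07} H.~Buhrman, I.~Newman, H.~R\"ohrig and R.~de Wolf. Robust polynomials and quantum algorithms. \emph{Theory of Computing Systems} 40, 2007.
\bibitem{CGWZ26} B.~Chen, M.~Gao, X.~Wang and S.~Zhou. Time-dependent Hamiltonian simulation with optimal query complexity. arXiv:2608.06094.
\bibitem{vD98} W.~van Dam. Quantum oracle interrogation: getting all information for almost half the price. FOCS 1998.
\bibitem{DH96} C.~D\"urr and P.~H{\o}yer. A quantum algorithm for finding the minimum. arXiv:quant-ph/9607014.
\bibitem{EHK04} M.~Ettinger, P.~H{\o}yer and E.~Knill. The quantum query complexity of the hidden subgroup problem is polynomial. \emph{Information Processing Letters} 91, 2004.
\bibitem{HLS07} P.~H{\o}yer, T.~Lee and R.~\v{S}palek. Negative weights make adversaries stronger. STOC 2007.
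\bibitem{HMW03} P.~H{\o}yer, M.~Mosca and R.~de Wolf. Quantum search on bounded-error inputs. ICALP 2003.
\bibitem{IRY05} K.~Iwama, R.~Raymond and S.~Yamashita. General bounds for quantum biased oracles. \emph{IPSJ Journal} 46, 2005.
\bibitem{Kot14} R.~Kothari. An optimal quantum algorithm for the oracle identification problem. STACS 2014. arXiv:1311.7685.
\bibitem{LMRSS11} T.~Lee, R.~Mittal, B.~W.~Reichardt, R.~\v{S}palek and M.~Szegedy. Quantum query complexity of state conversion. FOCS 2011.
\bibitem{Low26} G.~H.~Low. Multivariate quantum signal processing. arXiv:2610.01125.
\bibitem{MZ04} M.~Mosca and C.~Zalka. Exact quantum Fourier transforms and discrete logarithm algorithms. \emph{Int. J. Quantum Information} 2, 2004.
\bibitem{RS08} O.~Regev and L.~Schiff. Impossibility of a quantum speed-up with a faulty oracle. ICALP 2008.
\bibitem{She13} A.~A.~Sherstov. Making polynomials robust to noise. \emph{Theory of Computing} 9, 2013.
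\bibitem{SYNW06} T.~Suzuki, S.~Yamashita, M.~Nakanishi and K.~Watanabe. Robust quantum algorithms with $\varepsilon$-biased oracles. arXiv:quant-ph/0605077.
\bibitem{Tag22} L.~Taghavi. Simplified quantum algorithm for the oracle identification problem. \emph{Quantum Machine Intelligence} 4, 2022.
\bibitem{XXZW26} G.~Xu, S.~Xue, H.~Zhang and M.~Wu. Estimating exact quantum query complexity: bounds and NP-hardness. arXiv:2612.09507.
\end{thebibliography}

\end{document}
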